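\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\langle a\rangle}
\newcommand{\OO}{\mathcal{O}}

\title{Alternating quotients of cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Wilton's theorem on alternating quotients of free groups to groups with a geometric, virtually special action on a CAT(0) cube complex, and we obtain quotients of every large degree. Let $G$ be such a group, and suppose that it is acylindrically hyperbolic and has no non-trivial finite normal subgroup; both conditions are necessary. If $H$ is a convex-cocompact subgroup of infinite index and $\gamma_1,\ldots,\gamma_r\notin H$ then, for all large $n$, there is a surjection $f:G\to A_n$ with $f(\gamma_i)\notin f(H)$ for all $i$. This solves a problem of Caprace. We prove similar theorems for lattices in $\mathrm{Isom}(\mathbb{H}^3)$ and for free products of LERF groups. In particular, the fundamental group of any hyperbolic 3-orbifold of finite volume maps onto all but finitely many alternating groups.
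\end{abstract}

\begin{definition}
A subgroup $H$ of a group $G$ is \emph{separable} if, for any $\gamma_1,\ldots,\gamma_r\in G\smallsetminus H$, there is a surjection $f$ from $G$ to a finite group with $f(\gamma_i)\notin f(H)$ for all $i$. It is \emph{alternating-separable} if the finite group can always be chosen to be alternating. A group is \emph{LERF} if its finitely generated subgroups are separable.
\end{definition}

Wilton proved that finitely generated subgroups of infinite index in non-abelian free groups are alternating-separable, and made a corresponding conjecture for surface groups \cite{wilton}. Buran confirmed the conjecture by treating convex-cocompact subgroups of irreducible right-angled Coxeter and Artin groups \cite{buran1}, and later gave a conjugacy version for free groups \cite{buran2}. Recently, Zhao and Zhang separated certain subgroups of the free product of a free group and a LERF group, in quotients that are either alternating or symmetric \cite{zz}. For the residual version in free products, see \cite{tw}.

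Separability itself is known for a far larger class, the virtually special groups \cite{hw,agol,wise}. But that theory begins by passing to a subgroup of finite index, and alternating-separability does not pass back up \cite[Section 2.1]{buran1}. Caprace asked whether every non-elementary, virtually special hyperbolic group with no non-trivial finite normal subgroup is fully residually finite simple, or even fully residually alternating \cite[Problem 5.19(i)]{caprace}. The latter property says that the trivial subgroup is alternating-separable.

One can also ask which degrees occur. Higman conjectured that every finitely generated non-elementary Fuchsian group maps onto all but finitely many alternating groups, and this was proved by Everitt \cite{everitt} (see also \cite{conder,ls}). The next definition asks for separation, degree and parity together.

\begin{definition}
A subgroup $H$ of $G$ is \emph{eventually alternating-separable} if, for any $\gamma_1,\ldots,\gamma_r\in G\smallsetminus H$, any homomorphism $\varepsilon:G\to\{\pm1\}$ and all sufficiently large $n$, there is a homomorphism $f:G\to S_n$ such that:
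\begin{enumerate}
\item $f(G)\supseteq A_n$ and $\sgn\circ f=\varepsilon$;
\item some point is fixed by $f(H)$ and moved by every $f(\gamma_i)$.
\end{enumerate}
\end{definition}

Thus $f(\gamma_i)\notin f(H)$, and the image of $f$ is $A_n$ if $\varepsilon$ is trivial and $S_n$ otherwise.

A geometric (that is, proper and cocompact) action on a CAT(0) cube complex is \emph{virtually special} if a subgroup of finite index acts freely, with a quotient that is special in the sense of \cite{hw}. A subgroup is \emph{convex-cocompact} if it acts cocompactly on a non-empty convex subcomplex, called a \emph{core}.

\begin{letterthm}\label{t:special}
Let $G$ have a geometric, virtually special action on a CAT(0) cube complex. The following are equivalent.
\begin{enumerate}
\item $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup.
\item $G$ is infinite, and every convex-cocompact subgroup of infinite index is eventually alternating-separable.
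\item The trivial subgroup is eventually alternating-separable.
\end{enumerate}
\end{letterthm}

Irreducible right-angled Coxeter and Artin groups satisfy the first condition unless they are virtually cyclic (see \cite{mo}), so the separability theorems of \cite{wilton,buran1} hold in every large degree. For hyperbolic groups, every geometric action on a CAT(0) cube complex is virtually special \cite{agol} and every quasiconvex subgroup is convex-cocompact \cite[Theorem H]{haglund1}. This gives the following.

\begin{lettercor}\label{c:hyperbolic}
Let $G$ be a non-elementary hyperbolic group that acts geometrically on a CAT(0) cube complex and has no non-trivial finite normal subgroup. Every quasiconvex subgroup of infinite index in $G$ is eventually alternating-separable.
\end{lettercor}

A hyperbolic group has such an action as soon as a subgroup of finite index does \cite[Lemma 7.14]{wise}, so both forms of Caprace's question have a positive answer. Our argument also applies in two situations in which there need not be a geometric action on a cube complex.

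\begin{letterthm}\label{t:lattice}
Let $G$ be a lattice in $\mathrm{Isom}(\mathbb{H}^3)$. A finitely generated subgroup of infinite index in $G$ is eventually alternating-separable if and only if it is geometrically finite. In particular, $G$ maps onto $A_n$ for all sufficiently large $n$.
\end{letterthm}

\begin{letterthm}\label{t:product}
Let $G=G_1*G_2$, where $G_1$ and $G_2$ are non-trivial, finitely generated LERF groups, not both of order two. Every finitely generated subgroup of infinite index in $G$ is eventually alternating-separable.
\end{letterthm}

Theorem \ref{t:lattice} contains the three-dimensional analogue of Higman's conjecture for lattices. For finitely generated factors, Theorem \ref{t:product} removes from \cite{zz} the free factor, the additional conditions on the subgroup and the ambiguity of parity.

\begin{remark}\label{r:index}
For $n\geq5$, a proper subgroup of $A_n$ has index at least $n$. A subgroup of finite index in $G$ therefore maps onto every alternating quotient of $G$ of large degree, which is why we assume that the index is infinite. The cube complex cannot simply be omitted from Corollary \ref{c:hyperbolic} either, in view of the hyperbolic group that is not residually finite announced in \cite{openai}.
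\end{remark}

As in \cite{wilton}, we assemble a permutation action from pieces and identify its image using a theorem of Jordan. The pieces are joined by cutting and regluing along a hyperplane. This operation, which we call bending, takes $G$-sets to $G$-sets and makes no reference to a special subgroup of finite index. It is a permutation analogue of the bending of Johnson and Millson \cite{jm}, and it extends the joining of coset diagrams along handles used by Higman, Conder and Everitt. From \cite{conder,everitt} we also borrow the idea of forcing primitivity with a single well-placed cycle of prime length. Separability is used just once, to construct a basic piece. We have no control over the size of that piece, so at first we obtain only degrees divisible by its size. The actions of these alternating quotients on subsets then provide pieces of new sizes, and a second round of bending gives every large degree.

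Our proof of Theorem \ref{t:special} needs $G$ itself to act geometrically, and it leaves the following question open.

\begin{question}
Let $G$ be a finitely generated, acylindrically hyperbolic group with no non-trivial finite normal subgroup, and suppose that a subgroup of finite index embeds in a right-angled Artin group. Is the trivial subgroup of $G$ eventually alternating-separable?
\end{question}

Section \ref{s:bending} describes bending. In Section \ref{s:cycles} we use separability to build finite actions in which a chosen element has some cycles of prescribed lengths. The theorems are proved in Section \ref{s:alternating}.

\section{Permutations and hyperplanes}\label{s:bending}

Groups act on spaces on the left and on sets on the right, and permutations are composed from left to right. Paths and geodesics in a cube complex lie in its 1-skeleton.

In this section, $G$ acts on a CAT(0) cube complex $X$ \emph{without inversions}, meaning that no element exchanges the two sides of a hyperplane. We are given an element $a\in G$ that translates a bi-infinite geodesic, its \emph{axis}. Let $o$ be a vertex of the axis, let $W$ be the hyperplane dual to the first edge of the segment of the axis from $o$ to $ao$, and let $C$ be the stabiliser of $W$. We co-orient the translates of $W$ equivariantly, so that this edge crosses $W$ positively. Let
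\[
g_1W,\ldots,g_lW\qquad(g_1=1)
\]
be the translates of $W$ crossed by the segment. The translates crossed by the whole axis are the hyperplanes $a^eg_iW$, for $e\in\mathbb{Z}$ and $1\leq i\leq l$. They are pairwise distinct, because the axis is a geodesic. Put
\[
D=\{g\in G\mid gW\text{ crosses }W\},
\]
a union of double cosets of $C$ that is disjoint from $C$. Finally, let $\chi(g)$ be $1$ or $-1$ according to whether the number of translates of $W$ separating $o$ from $go$ is even or odd. This defines a homomorphism $\chi:G\to\{\pm1\}$.

\begin{definition}
A subset $U$ of a finite $G$-set $\Omega$ is a \emph{handle} if:
\begin{enumerate}
\item[(H1)] $U$ is invariant under $C$;
\item[(H2)] $Ug\cap U=\varnothing$ for all $g\in D$;
\item[(H3)] the points $ug_i^{-1}$, for $u\in U$ and $1\leq i\leq l$, lie in $l|U|$ different cycles of $a$.
\end{enumerate}
We write $\OO_i(u)$ for the cycle of $a$ that contains $ug_i^{-1}$.
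\end{definition}

A $C$-invariant subset of a handle is a handle, and a union of handles in disjoint $G$-sets is a handle in their union.

Let $\sigma$ be a permutation of $\Omega$ that is supported in a handle $U$ and commutes with $C$. To the hyperplane $gW$ we assign the permutation $\sigma_{gW}=g\sigma g^{-1}$, which is well defined and is supported in $Ug^{-1}$. By (H2), the permutations assigned to crossing hyperplanes have disjoint supports, so they commute.

Given a path from a vertex $\xi$ to a vertex $\xi'$, multiply together, in order, the permutations $\sigma_{gW}^{\pm1}$ for the translates of $W$ that it crosses, with signs given by the co-orientation. (Compare the map to a right-angled Artin group in \cite{hw}.) Backtracks and boundaries of squares contribute trivially, and $X$ is simply connected, so the product $\sigma(\xi,\xi')$ depends only on the endpoints. It satisfies
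\[
\sigma(\xi,\xi')\sigma(\xi',\xi'')=\sigma(\xi,\xi''),\qquad \sigma(g\xi,g\xi')=g\,\sigma(\xi,\xi')\,g^{-1}.
\]
It follows that
\[
x*g=x\,\sigma(o,go)\,g
\]
defines a new action of $G$ on $\Omega$. We denote the resulting $G$-set by $\Omega^\sigma$, and say that it is obtained by \emph{bending}.

\begin{remark}\label{r:local}
For $\gamma\in G$, let $E(\gamma)\subseteq G$ be a finite set such that the translates of $W$ separating $o$ from $\gamma o$ are the $gW$ with $g\in E(\gamma)$. If $xE(\gamma)\cap U=\varnothing$ then $x*\gamma=x\gamma$.
\end{remark}

\begin{lemma}\label{l:bending}
Bending has the following properties.
\begin{enumerate}
\item The sign character of $\Omega^\sigma$ is that of $\Omega$ if $\sigma$ is even, and that of $\Omega$ multiplied by $\chi$ if $\sigma$ is odd.
\item For each cycle $(u_1\ldots u_m)$ of $\sigma$ on $U$ and each $i$, the set $\OO_i(u_1)\cup\ldots\cup\OO_i(u_m)$ is a single cycle of $a$ in $\Omega^\sigma$. The remaining cycles of $a$ are unchanged.
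\item The orbits of $\Omega^\sigma$ are the orbits of the group generated by $\sigma$ and the original action of $G$.
\item The set $U'$ of points of $U$ fixed by $\sigma$ is a handle in $\Omega^\sigma$, on which $C$ acts as before.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is immediate from the definition. The new action of $a$ is $\sigma_{g_1W}^{\pm1}\cdots\sigma_{g_lW}^{\pm1}a$. Multiplying a permutation by a cycle whose points lie in different cycles of that permutation merges those cycles into one, so the second item follows from (H3).

For the third, we must show that an orbit $\Delta$ of $\Omega^\sigma$ is invariant under $\sigma$ and under the original action. For each vertex $\xi$ put $\Delta_\xi=\Delta\,\sigma(o,\xi)$. Then
\begin{equation}\label{e:equivariant}
\Delta_{g\xi}=(\Delta*g)\,\sigma(o,\xi)\,g^{-1}=\Delta_\xi\, g^{-1}.
\end{equation}
Let $o'$ be the vertex that follows $o$ on the axis, so that $\Delta_{o'}=\Delta\sigma$. Let $u\in U$ and let $e=|\OO_1(u)|$. The translates of $W$ crossed by the axis between $o'$ and $a^eo$ are the $a^jg_iW$ with $0\leq j<e$ and $(j,i)\neq(0,1)$. The corresponding permutations are supported in the sets $Ug_i^{-1}a^{-j}$, and by (H3) none of these contains $u$. Hence
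\[
u\in\Delta\sigma\iff u\in\Delta_{a^eo}=\Delta a^{-e}\iff u\in\Delta,
\]
and so $\Delta\sigma=\Delta$. Now let $\xi\xi'$ be any edge dual to $W$, with $\xi$ on the same side as $o$. There is a path from $o$ to $\xi$ in the carrier of $W$ that meets only hyperplanes crossing $W$. Therefore $\sigma(o,\xi)$ commutes with $\sigma$, and $\Delta_{\xi'}=\Delta_\xi\sigma=\Delta_\xi$. By \eqref{e:equivariant}, $\Delta_\xi$ does not change across any translate of $W$, so it is independent of $\xi$. Applying \eqref{e:equivariant} again gives $\Delta=\Delta g^{-1}$ for all $g$.

For the last item, note that if $\xi$ and $\xi'$ lie in the carrier of $W$ then $\sigma(\xi,\xi')$ preserves $U$ and fixes $U'$ pointwise. Let $u\in U'$. For $c\in C$ we obtain $u*c=uc\in U'$, which gives (H1). For $g\in D$, choose a vertex $\xi$ in the carriers of both $W$ and $gW$. Then
\[
u*g=u\,\sigma(o,\xi)\,g\,\sigma(g^{-1}\xi,o)=(ug)\,\sigma(g^{-1}\xi,o)\notin U,
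\]
which gives (H2). Finally, $u*g_i^{-1}=(ug_i^{-1})\,\sigma(g_io,o)$. Travel from $g_io$ through the carrier of $g_iW$ to the edge of the axis dual to $g_iW$, and then along the axis to $o$. By (H2) and (H3), every permutation encountered fixes $ug_i^{-1}$. So $u*g_i^{-1}=ug_i^{-1}$, and (H3) for $U'$ follows from the second item.
\end{proof}

\section{Separability and prescribed cycles}\label{s:cycles}

From now on, $H$ is a subgroup of infinite index in $G$ and we are in one of three cases.
\begin{itemize}
\item \emph{The cubical case:} $G$ is as in Theorem \ref{t:special} and satisfies its first condition, and $H$ is convex-cocompact.
\item \emph{The lattice case:} $G$ is as in Theorem \ref{t:lattice}, and $H$ is geometrically finite.
\item \emph{The free product case:} $G$ is as in Theorem \ref{t:product}, and $H$ is finitely generated.
\end{itemize}
We call a subgroup \emph{tame} if it is convex-cocompact, in the cubical case, or finitely generated, in the other two. Tame subgroups are separable, by \cite[Corollary 7.9]{hw}, by \cite{agol,wise} and by \cite{burns} respectively.

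In the cubical case we use Haglund's theorem that the convex hull of a quasiconvex set of vertices lies in a bounded neighbourhood of that set \cite[Theorem H]{haglund1}. Here \emph{quasiconvex} means that all geodesics with endpoints in the set stay uniformly close to it. Thus a subgroup with a quasiconvex orbit is convex-cocompact. Recall also that any bounded neighbourhood of a core is contained in another core.

We first choose $a$. In each case $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup. Fix a hyperbolic Cayley graph on which $G$ acts acylindrically and non-elementarily; for a free product, use the generating set $G_1\cup G_2$. Any non-elementary subgroup that normalises no non-trivial finite subgroup contains a loxodromic element $a$ such that $\cyc$ is hyperbolically embedded in $G$ \cite[Section 5]{hull}. This applies to $[G,G]$, because the maximal finite subgroup that it normalises is normal in $G$. Hyperbolically embedded subgroups are almost malnormal \cite{dgo} and Morse \cite{sisto}. So we have an element $a$ of infinite order such that
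\[
a\in[G,G],\qquad \cyc\cap g\cyc g^{-1}=1\ \text{ for all }g\notin\cyc,
\]
and, in a word metric for a finite generating set, quasigeodesics with given constants and with endpoints in $\cyc$ stay uniformly close to $\cyc$. In the lattice case $a$ is loxodromic on $\mathbb{H}^3$, since its non-trivial powers have cyclic centralisers.

Next we choose $X$. In the cubical case it is given, and for a free product it is the Bass--Serre tree. In the lattice case, $G$ contains a closed quasi-Fuchsian surface group whose limit circle separates the two fixed points of $a$ \cite{km,cf}. We take the cube complex obtained from the translates of this circle by Sageev's construction \cite{sageev,bw}. Its hyperplane stabilisers act cocompactly on the convex hulls in $\mathbb{H}^3$ of the corresponding circles, and crossing hyperplanes have hulls a bounded distance apart.

In each case $a$ has unbounded orbits in $X$, and there are finitely many orbits of pairs of crossing hyperplanes. After cubical subdivision, which preserves our hypotheses, $G$ acts without inversions and $a$ has an axis \cite{haglund2}. We may therefore use the notation of Section \ref{s:bending}. The subgroup $C$ is tame, and $D$ is a finite union of double cosets of $C$.

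Let $M$ be $\mathbb{H}^3$ in the lattice case and the 1-skeleton of $X$ otherwise. Let $L$ be the convex hull of the axis of $a$ in $M$, let $b$ be a point of $L$ (a vertex, if $M$ is a graph), and let $\rho$ be the nearest-point projection to $L$, which does not increase distances. The action of $\cyc$ on $L$ is cocompact; in the cubical case this follows from the Morse property and Haglund's theorem. For $g\in G$, let $\pi(g)$ be the least integer $j$ that minimises $d(\rho(gb),a^jb)$. Then $\rho(gb)$ is uniformly close to $a^{\pi(g)}b$, and
\[
\pi(a^eg)=e+\pi(g).
\]

\begin{definition}
A point $x$ of a $G$-set, with stabiliser $P$, is \emph{transverse} if $\rho(Pb)$ is bounded.
\end{definition}

In that case $\pi$ is bounded on each coset $Pg$, and the $\cyc$-orbit of $x$ is infinite. The next lemma collects standard properties of projections; the third is a form of Behrstock's inequality \cite{behrstock}.

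\begin{lemma}\label{l:projections}
There are constants $R$ and $\theta$ with the following properties.
\begin{enumerate}
\item If $d(\rho(x),\rho(y))\geq R$ then every geodesic from $x$ to $y$ passes within $R$ of both $\rho(x)$ and $\rho(y)$.
\item If $g\notin\cyc$ then $|\pi(ga^e)-\pi(g)|\leq\theta$ for all $e\in\mathbb{Z}$.
\item If $g\notin\cyc$ and $|\pi(h)-\pi(g^{-1})|>\theta$ then $|\pi(gh)-\pi(g)|\leq\theta$.
\end{enumerate}
Furthermore, the points $Cg_i^{-1}$ of $C\backslash G$ are transverse and lie in different $\cyc$-orbits, and $H\backslash G$ contains a transverse point.
\end{lemma}
\begin{proof}
The first item is well known for trees and for $\mathbb{H}^3$, so consider the cubical case. If $I$ is a convex subcomplex then the bridge between $L$ and $I$ contains an isometrically embedded product $\rho(I)\times[0,d(I,L)]$, in which the second coordinate is the distance to $L$ (see \cite[Section 2]{cfi}). Three sides of a square in this product form a $(3,0)$-quasigeodesic. By the Morse property there is therefore an integer $s$ such that $d(I,L)<s$ whenever $\rho(I)$ has diameter at least $s$. Suppose that $d(\rho(x),\rho(y))\geq2s$, and choose a vertex $z$ on the given geodesic with $d(\rho(x),\rho(z))=s$. The convex hulls of $\{x,z\}$ and $\{z,y\}$ are both at distance less than $s$ from $L$. A hyperplane separating $z$ from $L$ cannot cross both hulls, so it separates one of them from $L$. Hence $d(z,L)<2s$ and $d(z,\rho(x))<3s$. By symmetry, we may take $R=3s$.

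In the cubical and lattice cases, where the action on $M$ is proper, we deduce:
\begin{quote}
$(\dagger)$ if a subgroup $P$ acts cocompactly on a convex set $K\subseteq M$, and $P\cap\cyc=1$, then $\rho(K)$ is bounded.
\end{quote}
Indeed, if $\rho(K)$ is unbounded then it lies in the $R$-neighbourhood of $K$, by the first item. Infinitely many points $a^jb$ are then uniformly close to $Pb$, so two of the cosets $Pa^j$ coincide.

The second item follows from a uniform bound on the diameter of $\rho(gL)$ for $g\notin\cyc$. If this diameter exceeds $R$ then $gL$ passes within $R$ of $L$. When the action is proper, this leaves finitely many double cosets $\cyc g\cyc$, and $(\dagger)$ applies to each. In the Bass--Serre tree, if $gL\cap L$ is longer than the translation length of $a$ then $ga^{\pm1}g^{-1}$ and $a$ agree on an edge for one choice of sign. They are then equal, contrary to malnormality.

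For the third item, let $x=ghb$ and let $\rho'=g\rho g^{-1}$ be the projection to $gL$. If $\rho(x)$ is more than $R$ from $\rho(gL)$ then a geodesic from $x$ to $\rho'(x)$ contains a point $z$ within $R$ of $L$. Since $\rho'(z)=\rho'(x)$, the point $\rho'(x)$ is then within $R$ of $\rho'(L)$. So either $\rho(ghb)$ is uniformly close to $\rho(gb)$, or $\rho(hb)$ is uniformly close to $\rho(g^{-1}b)$, as required.

Because the hyperplanes $a^eg_iW$ are distinct, the points $Cg_i^{-1}$ lie in different $\cyc$-orbits and their stabilisers meet $\cyc$ trivially. They are transverse by $(\dagger)$ or, for a free product, because $C=1$.

It remains to consider $H$. In the lattice case its limit set is a proper closed subset of $\partial M$. The same holds for a free product, since $H$ acts cocompactly on a subtree but not on the whole tree. In both cases some translate $gL$ has both its ends outside the limit set, and then $Hg$ is transverse. In the cubical case, let $K$ be a core for $H$. If $g^{-1}Hg\cap\cyc\neq1$ then $\rho(g^{-1}K)$ is a connected subset of $L$ that is invariant under a non-trivial power of $a$. It therefore passes uniformly close to $b$. Being unbounded, it also lies within $R$ of $g^{-1}K$. This bounds $d(gb,K)$ independently of $g$. Since $H$ has infinite index, some $g$ violates the bound, and then $Hg$ is transverse by $(\dagger)$.
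\end{proof}

We now close up infinite orbits of $a$ into cycles. The argument is of the kind used in combination theorems for quasiconvex subgroups, such as \cite{gitik}.

\begin{lemma}\label{l:closing}
Let $\Lambda$ be a $G$-set with finitely many orbits and tame stabilisers, and let $F\subseteq\Lambda$ be finite. Let $x_1,\ldots,x_N$ be transverse points in different $\cyc$-orbits, and let $\tau\in S_N$. There is a $k_0$ such that, for any integers $k_1,\ldots,k_N\geq k_0$, there is an equivariant surjection $\phi$ from $\Lambda$ to a finite $G$-set with the following properties:
\begin{enumerate}
\item $\phi$ is injective on $F$;
\item $\phi(x_ia^{k_i})=\phi(x_{\tau(i)})$ for all $i$;
\item the points $\phi(x_ia^j)$, for $1\leq i\leq N$ and $0\leq j<k_i$, are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $F$ contains the $x_i$ and meets every orbit. By transversality there is a $T$ such that $|\pi(t)|\leq T$ whenever $x_it\in F$ for some $i$. Choose $k_0>2T+3\theta$, so large that $|\pi(g)-\pi(h)|\geq k_0-2T-2\theta$ implies $d(\rho(gb),\rho(hb))\geq R$.

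Let $\Lambda'$ be the quotient of $\Lambda$ by the $G$-invariant equivalence relation generated by $x_ia^{k_i}\sim x_{\tau(i)}$. We will show that the map $\Lambda\to\Lambda'$ has the three properties and that the stabilisers of $\Lambda'$ are tame. The lemma then follows, since by separability any finite subset of $\Lambda'$ injects into some finite quotient of $\Lambda'$.

We describe $\Lambda'$ using walks in $F$. A \emph{step} goes from $x\in F$ to $x'\in F$ and is labelled by an element $t$ with $xt=x'$ in $\Lambda$. A \emph{jump} goes forwards from $x_i$ to $x_{\tau(i)}$ with label $a^{k_i}$, or backwards with the inverse label. For $y,y'\in F$, the equation $yg=y'$ holds in $\Lambda'$ if and only if $g$ is the product of the labels along a walk from $y$ to $y'$.

Choose such a walk with as few jumps as possible, and combine consecutive steps. A step between two of the $x_i$ whose label lies in $\cyc$ is trivial, because the $x_i$ lie in different, infinite $\cyc$-orbits. Two jumps separated by a trivial step have the same direction, as otherwise they would cancel. Combining such jumps, we obtain
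\[
g=t_0a^{e_1}t_1\cdots a^{e_m}t_m,
\]
where $|e_j|\geq k_0$ for all $j$ and $t_j\notin\cyc$ for $0<j<m$. Moreover, $|\pi(t_j)|\leq T$ for $j>0$ and $|\pi(t_j^{-1})|\leq T$ for $j<m$.

For $1\leq j\leq m$ write $g=\alpha_ja^{e_j}\beta_j$, where $\alpha_j=t_0a^{e_1}\cdots t_{j-1}$ and $\beta_j=t_j\cdots a^{e_m}t_m$. We claim that
\begin{equation}\label{e:tails}
|\pi(\beta_j)|\leq T+\theta\qquad\text{and}\qquad|\pi(\alpha_j^{-1})|\leq T+\theta.
\end{equation}
The first inequality holds for $j=m$. If it holds for $j+1$ then
\[
|\pi(a^{e_{j+1}}\beta_{j+1})-\pi(t_j^{-1})|\geq k_0-2T-\theta>\theta,
\]
so $|\pi(\beta_j)-\pi(t_j)|\leq\theta$ by Lemma \ref{l:projections}(3), and it holds for $j$. The second inequality is the first applied to the reversed walk. Since $\pi(\alpha_j^{-1}g)=e_j+\pi(\beta_j)$, we conclude that
\begin{equation}\label{e:large}
|\pi(\alpha_j^{-1}g)-\pi(\alpha_j^{-1})|\geq k_0-2T-2\theta>\theta\qquad(1\leq j\leq m).
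\end{equation}

If $g=1$ then \eqref{e:large} forces $m=0$, so $F$ injects into $\Lambda'$. Next, suppose that $x_ia^e=x_{i'}$ in $\Lambda'$ with $e>0$, and take $g=a^e$. Then $m\geq1$, and by \eqref{e:large} and Lemma \ref{l:projections}(2) every $\alpha_j$ lies in $\cyc$. Hence $m=1$ and $t_0,t_1\in\cyc$, so $t_0=t_1=1$. The walk thus consists of forward jumps starting at $x_i$, and $e\geq k_i$. This proves the third property.

The stabilisers in $\Lambda$ are finitely generated, so every step is a composition of steps from a fixed finite list. Therefore the stabiliser $P$ in $\Lambda'$ of a point $y\in F$ is finitely generated. In the cubical case, we must also show that $Pb$ is quasiconvex.

Let $F'$ be the image of $F\cup\bigcup_ix_i\cyc$ in $\Lambda'$, and let $Q=\{h\in G\mid yh\in F'\}$. As $F'$ is finite, $Qb$ lies in a bounded neighbourhood of $Pb$. Let $g\in P$, written as above, and let $\lambda$ be a geodesic from $b$ to $gb$. By \eqref{e:tails}, \eqref{e:large} and Lemma \ref{l:projections}(1), applied to the geodesics $\alpha_j^{-1}\lambda$, the geodesic $\lambda$ passes uniformly close to each of the points
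\[
b,\ \alpha_1b,\ \alpha_1a^{e_1}b,\ \alpha_2b,\ \ldots,\ \alpha_ma^{e_m}b,\ gb.
\]
Any two consecutive points of this list lie in a set $hJb$ with $hJ\subseteq Q$, where $J$ is either $\cyc$ or the set of labels of the steps leaving some point of $F$. There are finitely many such sets $J$, and each is a finite union of right cosets of a convex-cocompact subgroup. So a geodesic whose endpoints are uniformly close to $hJb$ stays uniformly close to $hJb$. Since $\lambda$ is covered by geodesics of this kind, it stays uniformly close to $Qb$, and hence to $Pb$.
\end{proof}

\section{Alternating quotients}\label{s:alternating}

We use the following form of Jordan's theorem \cite[Theorem 3.3E]{dm}.

\begin{theorem}[Jordan]\label{t:jordan}
A primitive subgroup of $S_n$ that contains a cycle of prime length $p\leq n-3$ contains $A_n$.
\end{theorem}

We keep the notation of Section \ref{s:cycles}. Fix $\gamma_1,\ldots,\gamma_r\in G\smallsetminus H$, and let $\Gamma$ be a finite set that contains these elements and a generating set for $H$. Let $S$ be a finite set, containing $1$, whose elements lie in different cosets $s\cyc$ and which together with $a$ generates $G$. For each of the finitely many homomorphisms $\eta:G\to\{\pm1\}$, let $B_\eta$ be the set $\{\pm1\}$ with $G$ acting through $\eta$. We can now construct the basic piece.

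\begin{lemma}\label{l:piece}
There are a finite transitive $G$-set $Y$, a handle $U_0\subseteq Y$, points $y,z\in Y$ and a positive integer $k$ with the following properties.
\begin{enumerate}
\item As a $C$-set, $U_0$ is the disjoint union of three fixed points $u,v,w$ and a copy of each $B_\eta$.
\item The cycle $\OO_1(v)$ has length $k+1$ and contains $zS$. Every other cycle $\OO_i(x)$ with $x\in U_0$ has length $k$.
\item The point $y$ is fixed by $H$ and moved by every $\gamma_i$.
\item The sets $yE(\gamma)$ for $\gamma\in\Gamma$, and $zE(s)$ for $s\in S$, are disjoint from $U_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the disjoint union of the following $G$-sets: $H\backslash G$, with base point $y$; a regular orbit $zG$; three copies of $C\backslash G$, with base points $u,v,w$; and $(C\backslash G)\times B_\eta$ for each $\eta$. Its stabilisers are tame. Let $U_0$ consist of $u,v,w$ and the sets $\{C\}\times B_\eta$, and let $y'$ be a transverse point of $H\backslash G$.

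By Lemma \ref{l:projections}, the point $y'$, the points of $zS$ and the points $xg_i^{-1}$ (for $x\in U_0$ and $1\leq i\leq l$) are transverse and lie in different $\cyc$-orbits. For each $x\in U_0\cup\{y'\}$ other than $v$, add to this list a point $z_x\in zG$ in a new $\cyc$-orbit. Let $\tau$ be a permutation of the list that has $\{v\}\cup zS$ as a cycle, exchanges each such $x$ with $z_x$, and fixes the remaining points.

Let $D_0$ be a finite set of representatives for the double cosets in $D$. Since $D_0\cap C=\varnothing$, the sets $U_0D_0$ and $U_0$ are disjoint. Let $F$ contain these two sets, the points $y$ and $y\gamma_i$, and the sets in the fourth item. Apply Lemma \ref{l:closing}. For large $k$, we may choose the integers $k_i$ so that their sum is $k+1$ over the cycle $\{v\}\cup zS$ and $k$ over every other cycle of $\tau$.

Let $Y$ be the resulting finite $G$-set. Different cycles of $\tau$ give different cycles of $a$ in $Y$, with these sums as their lengths. This proves (H3) and the second item. Conditions (H1) and (H2) and the other items follow from injectivity on $F$. Every orbit of $\Lambda$ has been joined to $zG$, so $Y$ is transitive.
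\end{proof}

Let $d=|Y|$, and write $mY=Y\times\{1,\ldots,m\}$ for the union of $m$ copies of $Y$. The next lemma is the heart of the proof.

\begin{lemma}\label{l:completion}
Let $Z$ be a finite $G$-set, possibly empty, with a handle $V$ that meets every orbit. Suppose that each $C$-orbit in $V$ is isomorphic to a $C$-orbit in $U_0\smallsetminus\{u,v\}$. For all sufficiently large $m$, the $G$-set $\Omega=mY\sqcup Z$ can be bent by a permutation $\sigma$ so that:
\begin{enumerate}
\item the image of $G$ acting on $\Omega^\sigma$ contains the alternating group of $\Omega$;
\item the point $(y,1)$ of $\Omega^\sigma$ is fixed by $H$ and moved by every $\gamma_i$;
\item $\sgn\sigma=(-1)^{m-1+|V|}$;
\item if $Z$ is empty then $\{w\}\times\{1,\ldots,m\}$ is a handle in $\Omega^\sigma$, fixed pointwise by $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the handle $U=(U_0\times\{1,\ldots,m\})\sqcup V$. By the prime number theorem, for large $m$ there is a prime $p=mk+j$ with $1\leq j\leq m$. For large $m$ there is also a $C$-equivariant injection
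\[
\iota:V\to(U_0\smallsetminus\{u,v\})\times\{1,\ldots,m\}.
\]
Let $\sigma$ be the product of the $m$-cycle
\[
\big((v,1)\ \ldots\ (v,j)\ (u,j+1)\ \ldots\ (u,m)\big)
\]
and the transpositions that exchange each $x\in V$ with $\iota(x)$. It commutes with $C$ and has the required sign. The second item follows from Remark \ref{r:local} and Lemma \ref{l:piece}, and the fourth from Lemma \ref{l:bending}(4).

By Lemma \ref{l:bending}(3), $\Omega^\sigma$ is transitive. We read off the cycles of $a$ from Lemma \ref{l:bending}(2). The $m$-cycle of $\sigma$ gives one cycle $\Sigma$ of length $j(k+1)+(m-j)k=p$, and $l-1$ cycles of length $mk<p$. All other cycles have length at most $d+|Z|$, which is less than $p$ when $m$ is large. Therefore $a^{(p-1)!}$ acts as a $p$-cycle with support $\Sigma$.

Suppose that $G$ preserves a partition of $\Omega^\sigma$ into blocks of size at least two. If the $p$-cycle moved a block then it would move $p$ blocks, and hence at least $2p$ points. So it preserves every block, and $\Sigma$ is contained in a single block. This block is invariant under $a$. It is also invariant under each $s\in S$, because $\Sigma$ contains both $(z,1)$ and $(zs,1)$, and $(z,1)*s=(zs,1)$ by Remark \ref{r:local}. Hence the block is all of $\Omega$, and the action is primitive. Finally, $\Sigma$ omits the $m$ points $(w,i)$, so Theorem \ref{t:jordan} applies once $m\geq3$.
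\end{proof}

With $Z$ empty, this gives alternating or symmetric quotients whose degrees are multiples of $d$. We use these quotients to make pieces of other sizes.

\begin{lemma}\label{l:coprime}
For each prime $q$ there is a finite transitive $G$-set $Z_q$, of cardinality prime to $q$, with a handle that consists of a single point $\zeta_q$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:completion} with $Z$ empty and with $m\geq d$ large and prime to $q$. Let $\nu$ be the largest power of $q$ that divides $md$, so $\nu\leq d\leq m$. Let $Z_q$ be the set of $\nu$-element subsets of $\Omega^\sigma$. It is transitive, because the image of $G$ contains the alternating group, and
\[
|Z_q|=\binom{md}{\nu}\equiv \frac{md}{\nu}\not\equiv0\pmod q.
\]
The subset $\zeta_q=\{(w,1),\ldots,(w,\nu)\}$ is a non-empty handle in $\Omega^\sigma$. Each of (H1), (H2) and (H3) for $\zeta_q\subseteq\Omega^\sigma$ implies the same condition for $\{\zeta_q\}\subseteq Z_q$.
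\end{proof}

\begin{theorem}\label{t:main}
In each of the three cases of Section \ref{s:cycles}, $H$ is eventually alternating-separable.
\end{theorem}
\begin{proof}
Fix $\varepsilon:G\to\{\pm1\}$. It suffices to treat all large $n$ in a given residue class modulo $2d$. The numbers $|Z_q|$, for the primes $q$ dividing $2d$, generate $\mathbb{Z}/2d\mathbb{Z}$. So there is a disjoint union $Z'$ of copies of these $Z_q$ such that $|Z'|+2|Z_2|$ lies in the given class. For a homomorphism $\eta:G\to\{\pm1\}$, to be chosen shortly, put
\[
Z=Z'\sqcup(Z_2\times B_\eta).
\]
Let $V$ consist of the copies of the points $\zeta_q$ in $Z'$, together with $\{\zeta_2\}\times B_\eta$. Since $a\in[G,G]$ acts trivially on $B_\eta$, the set $V$ is a handle, and it satisfies the hypotheses of Lemma \ref{l:completion}. Neither $|Z|$ nor $|V|$ depends on $\eta$.

Apply Lemma \ref{l:completion} with $m$ large and even. The degrees $md+|Z|$ include all large integers in the given class. The sign character of $mY$ is trivial, and that of $Z_2\times B_\eta$ is $\eta$ because $|Z_2|$ is odd. By Lemma \ref{l:bending}(1), the sign character of $\Omega^\sigma$ is
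\[
\eta\cdot\sgn_{Z'}\cdot\chi^{1+|V|},
\]
where $\sgn_{Z'}$ is the sign character of $Z'$. We choose $\eta$ to make this equal to $\varepsilon$.
\end{proof}

This proves Theorem \ref{t:product}. It remains to supply the converses in the other two theorems.

\begin{proof}[Proof of Theorem \ref{t:special}]
The first condition implies the second by Theorem \ref{t:main}, and the second clearly implies the third. Assume the third. Any given non-trivial normal subgroup of $G$ then maps onto $A_n$ for all large $n$, so it is infinite. By \cite{hw}, some subgroup $G_0$ of finite index embeds in a finitely generated right-angled Artin group. By Remark \ref{r:index}, $G_0$ maps onto every alternating quotient of $G$ of large degree, so it is not cyclic. Nor does it have two non-trivial normal subgroups with trivial intersection: they would commute, and in a suitable quotient both would map onto $A_n$. A subgroup of a finitely generated right-angled Artin group with these two properties is acylindrically hyperbolic \cite[Section 2.3]{mo}. So $G_0$ contains a Morse element \cite{sisto}, which acts on the cube complex as a rank-one isometry. A group that acts properly on a proper CAT(0) space with a rank-one isometry is virtually cyclic or acylindrically hyperbolic (see \cite{osin}), and the first condition follows.
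\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Theorem \ref{t:main} deals with geometrically finite subgroups. By the tameness and covering theorems, a finitely generated subgroup $H$ that is not geometrically finite is a virtual fibre (see \cite{afw}). In particular, there is a subgroup $G_0$ of finite index in $G$ with $[G_0,G_0]\subseteq H$. By Remark \ref{r:index}, $G_0$ maps onto every alternating quotient of $G$ of large degree. These quotients are perfect, so $H$ maps onto them too.
\end{proof}

\end{document}
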